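# The ergodic hypothesis for generic fast–slow Hamiltonian systems in the adiabatic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study mechanical systems in which $n\ge1$ slow degrees of freedom modulate the frequencies of $r\ge2$ fast oscillators, with timescale ratio $\varepsilon$. The fast subsystem is not ergodic, and its thermodynamic description has rested on replacing time averages by ensemble averages. We prove that a generic smooth coupling of size $\varepsilon^{1/2}$ justifies this replacement. For generic frequencies and a residual set of couplings, the infinite-time statistics of most orbits converge to the microcanonical measure on the whole energy surface, as $\varepsilon\to0$ through a suitable set of values. For each prescribed accuracy, a dense set of couplings attains it for all small $\varepsilon$, within a time independent of $\varepsilon$. We also obtain a fixed constraining potential of class $C^{2,1/2}$ that is asymptotically ergodic along a sequence. As a consequence, Hertz' temperature, entropy and force describe actual time averages.

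**Keywords:** Two-scale Hamiltonian, Ergodic hypothesis, Passage through resonance, Microcanonical ensemble, Genericity

## 1 Introduction

Statistical mechanics assigns a temperature, an entropy and a force to a mechanical system by averaging over an energy surface. The dynamical justification is the ergodic hypothesis. For smooth systems this hypothesis is usually false, because of invariant tori [15]. One may still hope that it becomes true in a physically relevant limit. We prove this for the limit of widely separated timescales.

A standard model of a molecule consists of slow coordinates $y$ and stiff vibrations $z$, with potential $V(y)+\varepsilon^{-2}U(y,z)$. Takens [19] and Bornemann [4] showed that, under non-resonance conditions, each vibration keeps its action as $\varepsilon\to0$. Klar, Matthies and Zimmer [12] interpreted the case of one vibration through the thermodynamics of Hertz [9]. Klar, Matthies, Reina and Zimmer [13] treated several vibrations. Their fast subsystem is not ergodic, so they define temperature, entropy and force by ensemble averages. The dynamics does not produce these averages, since the actions are conserved. They name the absence of direct interaction between the fast modes as a significant limitation. This raises the question of whether a weak interaction makes the ensemble dynamically correct.

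Ergodicity of the fast subsystem would not settle the matter, since it makes the entropy an adiabatic invariant [1, 11]. Shah, Turaev, Gelfreich and Rom-Kedar [18] proposed that a *lack* of ergodicity in the fast dynamics drives the whole system to equilibrium. Their evidence is numerical, and their model assumes that successive transitions are Markovian. For passage through resonances [16], independence of successive jumps is likewise often assumed, as discussed in [6]. Rigorous results include a law of large numbers for repeated passages [5], a central limit theorem for a model map [3], and stochasticity of compositions of random surface maps [6]. Dolgopyat and Liverani [7] derived a stochastic energy exchange for weakly coupled geodesic flows, which are chaotic from the outset. We know of no earlier theorem giving approximate ergodicity on the entire energy surface for generic couplings of an integrable fast subsystem.

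In this article we prove such a theorem for all $n\ge1$ and $r\ge2$. The restriction on $r$ is natural, in view of Arnold's perpetual adiabatic invariance for $n=r=1$ [2]. The slow motion sweeps the frequencies through resonances. At coupling strength $\varepsilon^{1/2}$, each passage changes the actions by an amount of order one that depends on a fast phase. The changed actions alter the slow motion, and this randomises the next phase.

Two difficulties stand between this mechanism and the theorem. Any finite set of resonances leaves part of the energy surface untouched. Moreover, resonances generated at higher order can be too weak to randomise the phases and yet strong enough to correlate them. We overcome the first by a commutator argument in a limit of dense resonances. We overcome the second by adding small terms that make every relevant resonance a first-order one.

Several ingredients are borrowed. The local problem is a nonlinear Landau–Zener problem (see [10]). The propagation of measures on expanding curves is a simple form of Dolgopyat's standard pairs [3, 5]. The commutator is a variant of the symmetric product of control theory [14]. The category argument goes back to Oxtoby and Ulam [17].

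### 1.1 Outline of the paper

Section 2 introduces the model and Section 3 states the results. Section 4 describes a single resonance and defines a limit process. Section 5 proves convergence to this process along regular paths. Section 6 shows that small changes of the coupling make the process nearly ergodic and most of its paths regular, and proves the main results. Section 7 gives the thermodynamic interpretation and Section 8 concludes.

## 2 The model problem

For $y\in\mathbb R^n$ and $z\in\mathbb R^r$, with $n\ge1$ and $r\ge2$, consider the Lagrangian
$$
\mathscr L_\varepsilon=\tfrac12|\dot y|^2+\tfrac12|\dot z|^2-V(y)-\tfrac12\varepsilon^{-2}\langle H(y)z,z\rangle-\varepsilon^{1/2}W(y,z/\varepsilon).\tag{1}
$$
The potential $V$ is smooth and tends to infinity at infinity. We assume $H=O\,\mathrm{diag}(\omega_1^2,\dots,\omega_r^2)\,O^T$, with $O(y)$ smooth and orthogonal and $\omega_\lambda(y)$ smooth and positive. The coupling $W$ belongs to the Fréchet space $\mathcal W$ of smooth functions with bounded derivatives of all orders. The model of [13] is the case $O=\mathrm{Id}$, $W=0$.

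In the variables $Z=(y,\eta,q,\zeta)=(y,\dot y,z/\varepsilon,\dot z)$, the flow preserves Lebesgue measure and the energy $E_\varepsilon=E_0+\varepsilon^{1/2}W$, where
$$
E_0=\tfrac12|\eta|^2+V(y)+E^\perp,\qquad E^\perp=\tfrac12|\zeta|^2+\tfrac12\langle H(y)q,q\rangle .
$$

Fix $\min V<e_1<e_2$ such that $\{V<e\}$ is connected for $e\in[e_1,e_2]$. Let $\mu_\varepsilon$ be normalised Lebesgue measure on $\{e_1\le E_\varepsilon\le e_2\}$. Let $m_e$ be the microcanonical probability measure, proportional to $\delta(E_0-e)\,dZ$. It depends weakly continuously on $e$.

For probability measures, let $\mathrm{dist}$ be the supremum of the difference of integrals over $1$-Lipschitz functions bounded by $1$. The *ergodicity defect* is
$$
\mathcal D(\varepsilon,W,\tau)=\int \mathrm{dist}\Big(\frac1\tau\int_0^\tau\delta_{Z(t)}\,dt,\ m_{E_\varepsilon(Z(0))}\Big)\,d\mu_\varepsilon(Z(0)).
$$
For $\tau=\infty$ we use the limit of the empirical measures, which exists almost everywhere by Birkhoff's theorem. Cutting a long orbit into pieces of length $\tau$ and using the invariance of $\mu_\varepsilon$ gives
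$$
\mathcal D(\varepsilon,W,\tau')\le\mathcal D(\varepsilon,W,\tau)+2\tau/\tau',\qquad\tau\le\tau'\le\infty.\tag{2}
$$

### 2.1 Conditions on the frequencies

For a primitive vector $k\in\mathbb Z^r$, put $|k|=\sum|k_\lambda|$ and $\Sigma_k=\{y:k\cdot\omega(y)=0\}$. We identify $k$ with $-k$. Set $h_\lambda=\omega_\lambda/\omega_r$ for $\lambda<r$, and
$$
f_1=h_1,\qquad f_{j+1}=\omega_r^{-1}\langle\nabla h_1,\nabla f_j\rangle .
$$

**Assumption 1.**

(a) Each $h_\lambda$ has only isolated critical points.

(b) The gradients $\nabla f_1,\dots,\nabla f_n$ are linearly independent almost everywhere.

(c) For every $k$, we have $\nabla(k\cdot\omega)\ne0$ on $\Sigma_k$. Almost every point of $\Sigma_k$, with respect to surface measure, lies on no other $\Sigma_{k'}$ and satisfies $\langle\nabla(k\cdot\omega),\nabla h_1\rangle\ne0$.

An example is $r=2$, $\omega_2=1$ and $\omega_1=\sqrt2+\sum_j jy_j^2$, for which (b) is a Vandermonde determinant.

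Assumption 1 holds for a residual set of frequency maps, by Thom's jet transversality theorem [8]. Indeed, (a) holds for Morse functions. Condition (b) concerns an algebraic set of jets, which is proper by the example. For each $k$, condition (c) concerns algebraic sets of codimension $n+1$ and of codimension at least $2$. Assumption 1 is in force throughout.

## 3 Summary of the main results

**Theorem 1.** *For every $\kappa>0$ there is a dense set of couplings $W\in\mathcal W$, each of which admits $\tau_0<\infty$ with*
$$
\limsup_{\varepsilon\to0}\ \sup_{\tau_0\le\tau\le\infty}\mathcal D(\varepsilon,W,\tau)\le\kappa .
$$

**Theorem 2 (generic ergodic hypothesis).** *For every $W$ in a residual subset of $\mathcal W$ there are $\varepsilon_j\to0$ such that*
$$
\sup_{\varepsilon_j^{\,j}\le\varepsilon\le\varepsilon_j}\mathcal D(\varepsilon,W,\infty)\longrightarrow0 .
$$

Thus, for these $\varepsilon$, most orbits equidistribute approximately over their whole energy surface. This holds for all continuous observables, including those that depend on the fast phases. The next statement concerns the uncoupled model and the original framework of constraining potentials.

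**Corollary 3.**

(i) *There are couplings $W_\varepsilon\to0$ in $\mathcal W$ with $\mathcal D(\varepsilon,W_\varepsilon,\infty)\to0$ as $\varepsilon\to0$.*

(ii) *There is a potential $U=\frac12\langle H(y)z,z\rangle+o(|z|^{5/2})$ with the following properties. It is independent of $\varepsilon$, of class $C^{2,1/2}$, and smooth for $z\neq0$. The infinite-time ergodicity defect of the system with potential $V+\varepsilon^{-2}U$ tends to zero along a sequence $\varepsilon_j\to0$.*

## 4 The model problem in action–angle variables

Write $\ell=\varepsilon^{1/2}$ and $A=\mathrm{diag}(\omega_\lambda^{1/2})\,O^T$. The substitution
$$
Q=Aq,\qquad\zeta=A^TP,\qquad\eta_j=p_j+\varepsilon B_j,\qquad B_j=\langle P,(\partial_jA)A^{-1}Q\rangle
$$
is canonical. Put $a_\lambda=P_\lambda+iQ_\lambda=\sqrt{2\theta_\lambda}\,e^{i\phi_\lambda}$ and $X=(y,p,\theta)$. From now on $E_0(X)=\frac12|p|^2+V+\theta\cdot\omega$. Then
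$$
E_\varepsilon=E_0(X)+\ell\mathcal P,\qquad\mathcal P=W+\ell\,p\cdot B+\tfrac12\ell^3|B|^2,
$$
and the equations of motion are
$$
\dot y=\partial_pE_\varepsilon,\qquad\dot p=-\partial_yE_\varepsilon,\qquad\varepsilon\dot\phi=\partial_\theta E_\varepsilon,\qquad\varepsilon\dot\theta=-\partial_\phi E_\varepsilon .
$$
Bornemann's homogenised system is
$$
\dot y=p,\qquad\dot p=-\nabla V-\nabla(\theta\cdot\omega),\qquad\dot\theta=0.\tag{3}
$$
We denote its vector field by $\mathcal A$. Let $\mu$ be normalised Lebesgue measure on $\mathcal X=\{\theta>0,\ e_1<E_0<e_2\}$. Inequalities for $\theta$ are meant componentwise.

For small $\varepsilon$, all orbits considered stay in a fixed compact set. We call $W$ *polynomial* if, on a neighbourhood of this set, it is a polynomial in $q$ with coefficients smooth in $y$. Polynomials are always cut off outside this neighbourhood. Polynomial couplings are dense in $\mathcal W$. The *local degree* $d(y)$ is the least $d\ge2$ that bounds the degree near $y$. We fix $M=60$.

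### 4.1 Passage through one resonance

Fix $k$ with $\Sigma_k\ne\emptyset$. Let $\psi=k\cdot\phi$ and $\mathbb T_k=\{\phi:k\cdot\phi=0\}$. Let $w$ be a real polynomial in $a,\bar a$ that is invariant under $\mathbb T_k$, so that $w=w(\theta,\psi)$. For $\nu\in\mathbb R^r$ with $b=k\cdot\nu\ne0$, consider
$$
\theta'=-\partial_\phi w,\qquad\phi'=s\nu+\partial_\theta w,\qquad s\in\mathbb R.\tag{4}
$$
This is a polynomial Hamiltonian system in $a$. The actions move parallel to $k$, so $\omega(y_*)\cdot\theta$ is conserved for $y_*\in\Sigma_k$. Hence solutions are bounded.

**Lemma 4.**

(a) *The limits $\theta^\pm=\theta(\pm\infty)$ exist, and $\theta(s)-\theta^\pm=O(1/|s|)$. There are functions $\Lambda_\pm$ such that $\phi(s)-\Lambda_\pm(s,\theta^\pm)$ has a limit $\phi^\pm$ if $\theta^\pm>0$. The maps $a(0)\mapsto a^\pm=\sqrt{2\theta^\pm}e^{i\phi^\pm}$ extend to symplectic $C^1$ diffeomorphisms of $\mathbb C^r$. They commute with $\mathbb T_k$ and depend continuously, in $C^1$, on $\nu$ and $w$. In particular,*
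$$
\theta^+=\theta^-+J(\theta^-,\psi^-)\,k,\qquad\psi^-=k\cdot\phi^-,
$$
*where $J$ depends on $\nu$ only through $b$.*

(b) *Let $w=\bar w(\theta)+c\,\hat w$, where $\hat w(\theta^-,\cdot)$ has mean zero and is not constant, and $\theta^->0$. For small $c\ne0$, the range of $J(\theta^-,\cdot)$ contains an interval $[-\delta,\delta]$ with $\delta>0$. This holds uniformly on compact sets of such data $(\theta^-,b,\bar w,\hat w)$.*

(c) *If $w$ depends on $\psi$, then $\theta^+>0$ and $\partial_\psi J\ne0$ for almost every $(\theta^-,\psi^-,b)$.*

*Proof.* (a) We remove the angles order by order in $1/s$. Suppose the first angle-dependent term of the Hamiltonian is $s^{-j}w_j$. Solve $\nu\cdot\partial_\phi f=w_j-\langle w_j\rangle$, where $\langle\cdot\rangle$ denotes the mean over the angles. This is possible because all harmonics are multiples of $k$. The time-one map of $s^{-j-1}f$ removes the oscillating part of this term.

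After $M$ steps we have coordinates $\tilde a=a+O(1/s)$ in which, for large $|s|$, the Hamiltonian is
$$
s\,\nu\cdot\theta+w_*(\theta,1/s)+O(s^{-M}).
$$
Here $w_*$ is a polynomial, and the remainder estimate holds with all $a$-derivatives. Put $\Lambda_\pm=\frac12s^2\nu+\int_{\pm1}^s\partial_\theta w_*$. Its $\theta$-derivatives are $O(|s|)$.

Subtract $\Lambda_\pm(s,\tilde\theta)$ from the angles. This is a smooth symplectic change on $\mathbb C^r$. The resulting vector field is $O(|s|^{3-M})$ in $C^2$, so its flow converges in $C^1$ as $s\to\pm\infty$. All these operations commute with $\mathbb T_k$ and are continuous in the parameters.

(b) Write $\theta=\theta^-+Ik$ and $\partial_I=k\cdot\partial_\theta$, so that $I'=-w_\psi$ and $\psi'=bs+w_I$. For large $|s|$, the derivative of $I+c\hat w/(bs+\bar w_I)$ is $O(c/s^2)$. Hence the range $|s|\ge s_1$ contributes $O(c/s_1)$ to $J$. Regular perturbation theory on $|s|\le s_1$ now gives
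$$
J=-c\int_{\mathbb R}\hat w_\psi\big(\theta^-,\ \psi(0)+\bar w_Is+\tfrac12bs^2\big)\,ds+o(c).
$$
This Fresnel integral multiplies each harmonic by a non-zero constant. It therefore takes both signs as a function of $\psi(0)$. As $\psi^-$ goes round the circle, so does $\psi(0)$, because $\theta$ stays positive. The claim follows.

(c) We may assume $b>0$. We first show that $\theta^+$ is real analytic in $(a(0),b)$ wherever it is positive. Direct differentiation gives
$$
\frac{d}{ds}\Big(\theta+\frac{w}{bs}\,k\Big)=-\frac{w}{bs^2}\,k .
$$
For large $s$, use the real variable $\psi$ as time, and allow complex data $(\theta,s,b)$ near the real ones. Then $d(s^2)/d\psi=2/b+O(1/|s|)$, so $|s|^2$ grows linearly in $\psi$. The $\psi$-derivative of $\theta+wk/(bs)$ is $O(|s|^{-3})$, which is integrable. Thus $\theta$ stays in a complex neighbourhood on which $w$ is holomorphic, and it converges uniformly. Its limit is holomorphic in the data. The same argument applies to $\theta^-$.

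Choose $v$ with $k\cdot v=1$. Up to sign, $\partial_\psi J$ is the Poisson bracket of $v\cdot\theta^+$ and $v\cdot\theta^-$. It is therefore analytic on the open set $\mathcal O=\{(a(0),b):\theta^\pm>0\}$. By (a), the complement of each $b$-slice of $\mathcal O$ is a finite union of closed $C^1$ submanifolds of codimension two. Hence $\mathcal O$ is connected and has full measure.

Rescaling $s$ turns $(b,w)$ into $(1,b^{-1/2}w)$. By (b), $\partial_\psi J$ does not vanish identically for large $b$. So it is non-zero almost everywhere. ∎

### 4.2 The limit process

For polynomial $W$ we define a Markov process $X(t)$ with initial law $\mu$. It follows (3) between crossings of the hypersurfaces $\Sigma_k$. At a crossing with $|k|\le d(y)$, the actions jump:
$$
\theta\mapsto\theta+J(\theta,\psi)\,k .
$$
Here $J$ is computed from $\nu=D\omega(y)p$ and the $\mathbb T_k$-average $w$ of $W(y,\cdot)$. The phases $\psi$ at successive crossings are independent and uniform. For $|k|>d(y)$ the same formula gives $J=0$. Jumps preserve $y$, $p$ and $E_0$.

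The flux of $\mu$ through finitely many $\Sigma_k$ is a finite measure. It is preserved by the flights between crossings, and by the jumps in view of Lemma 4(a). By recurrence, crossings almost surely do not accumulate. So the process is defined for all times and is stationary.

The expected number of crossings per unit time in a given set equals its flux. Sets of zero flux are therefore almost surely avoided. In particular, all crossings are almost surely transversal and occur at points with the properties in Assumption 1(c).

## 5 Asymptotic analysis

Call $y$ *marked* if $y\in\Sigma_k$ for some $|k|\le Md(y)$. Call it *simple* if there is exactly one such $k$. The marked set is closed.

Consider a flight of (3) over $[t_1,t_2]$ that starts on $\Sigma_k$. Its *twist vector* is
$$
\mathcal T=\int_{t_1}^{t_2}D\omega(y)\,\delta y\,dt,\qquad\delta\ddot y=-\nabla^2(V+\theta\cdot\omega)\,\delta y-\nabla(k\cdot\omega),\qquad\delta y(t_1)=\delta\dot y(t_1)=0.\tag{5}
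$$
It is the response of $\varepsilon\phi$ to a change of the actions in the direction $k$.

**Definition 5.** A path of the limit process is *regular* on $[0,\tau]$ if the following hold.

- **(R1)** It meets the marked set at finitely many times, all in $(0,\tau)$, transversally and at simple points.
- **(R2)** At each of these crossings, $\theta^\pm>0$ and $\partial_\psi J\ne0$.
- **(R3)** For consecutive marked crossings of $\Sigma_k$ and $\Sigma_{k'}$, we have $k'\cdot\mathcal T\ne0$.

Let $X_\varepsilon(t)$ denote the variables $(y,p,\theta)$ of system (1), with initial law $\mu_\varepsilon$.

**Theorem 6.** *Let $W$ be polynomial. Let $\Phi\ge0$ be a bounded functional of paths, continuous with respect to the initial point and the $L^1(0,\tau)$ norm. Then*
$$
\liminf_{\varepsilon\to0}\mathbb E\,\Phi(X_\varepsilon)\ge\mathbb E\big[\Phi(X);\ X\text{ regular on }[0,\tau]\big].
$$

### 5.1 Proof of Theorem 6

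We follow curves of initial conditions along which the next resonant phase makes one full turn. Lemma 7 supplies coordinates that are valid up to a distance of order $\ell$ from a resonance. Lemma 8 describes the flights and Lemma 9 the crossings. Together they show that one such curve splits into many curves of the same kind at the next crossing.

**Lemma 7.** *There is a symplectic change of variables $(y,p,a)\mapsto(\tilde y,\tilde p,\tilde a)$, defined near every unmarked $y$ for small $\ell$, with the following property. Let $y_0$ be unmarked and put $\sigma=1$, or let $y_0\in\Sigma_k$ be simple and put $\sigma=k\cdot\omega$. Set $\gamma=\ell/\sigma$. For $y$ near $y_0$, bounded $(p,a)$ and small $|\gamma|$,*
$$
\tilde y=y+\varepsilon\gamma\,\mathcal S_1,\qquad\tilde p=p+\ell\gamma^2\mathcal S_2,\qquad\tilde a=a+\gamma\,\mathcal S_3,
$$
*and in the new variables*
$$
E_\varepsilon=E_0(X)+\ell\,\bar{\mathcal P}(X,\gamma)+\ell\gamma^M\mathcal R.\tag{6}
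$$
*The functions $\mathcal S_i$, $\bar{\mathcal P}$ and $\mathcal R$ are smooth in $(y,p,a,\gamma)$, including at $\gamma=0$ and $\sigma=0$.*

*Proof.* Regard $\gamma$ as an additional variable and $\ell=\gamma\sigma(y)$ as a function. Then $\mathcal P$ is smooth. Its Taylor coefficient $\mathcal P_j$ at $\gamma^j$ is a polynomial in $a,\bar a$ of degree at most $(j+1)d(y_0)$.

Suppose $j<M$ and that $\mathcal P_0,\dots,\mathcal P_{j-1}$ do not depend on the angles. Let $f$ be the mean-zero solution of
$$
\omega\cdot\partial_\phi f=\sigma\big(\mathcal P_j-\langle\mathcal P_j\rangle\big).
$$
It is smooth, because $\sigma/(m\cdot\omega)$ is smooth for every harmonic $m\neq0$ that occurs.

The Hamiltonian $\varepsilon\gamma^{j+1}f$ moves $a$ along $\gamma^{j+1}$ times the Hamiltonian field of $f$. The remaining components of its vector field are
$$
y'=\varepsilon\gamma^{j+1}\partial_pf,\qquad p'=\ell\gamma^{j+2}\big((j+1)f\nabla\sigma-\sigma\partial_yf\big),\qquad\gamma'=-\ell\gamma^{j+3}\nabla\sigma\cdot\partial_pf .
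$$
This field is smooth, is $O(\gamma^{j+1})$, and preserves $\ell$. The derivative of $E_0$ along it equals $-\ell\gamma^j(\mathcal P_j-\langle\mathcal P_j\rangle)$ plus $\ell\gamma^{j+2}$ times a smooth function.

Composition with its time-one map therefore replaces $\mathcal P_j$ by its mean. It leaves the lower coefficients unchanged and preserves the degree bounds. After $M$ steps we obtain (6).

Finally, $\gamma^j\mathcal P_j$ is simply the term of order $\ell^j$ at fixed $y$. So the generators do not depend on the choice of $y_0$ or $\sigma$. ∎

**Lemma 8.** *Consider solutions that start within $o(1)$ of a flight of a regular path, for as long as $|\sigma|\ge\frac12\varepsilon^{9/20}$. Then $\tilde X$ follows (3) up to $o(1)$. In the variables $(\delta\tilde X,\varepsilon\,\delta\tilde\phi)$, the linearised flow differs by $o(1)$ from the linearisation of (3) supplemented by*
$$
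\tfrac d{dt}(\varepsilon\,\delta\phi)=D\omega\,\delta y .
$$
*If initially $\delta\tilde X=0$ and $\delta\tilde\phi=v$, then $\delta\tilde X=O(\varepsilon^2)$ and $\delta\tilde\phi=v+O(\varepsilon)$ throughout.*

*Proof.* Here $|\gamma|^M=O(\varepsilon^3)$. The remainder in (6) contributes terms to the equations for $(\tilde X,\tilde\phi)$ that are $O(\varepsilon^2)$ together with their first derivatives.

The term $\ell\bar{\mathcal P}$ contributes angle-independent terms of size $O(\ell+\gamma^2)$ to the equations for $(\tilde X,\varepsilon\tilde\phi)$. Their derivatives are $O(\ell+\gamma^2+\gamma^2/|\sigma|)$. By transversality, the time integral of this bound is $O(\varepsilon^{1/10})$. Gronwall's inequality gives all the claims. ∎

A family of solutions indexed by $u\in[0,2\pi]$ is called *entering* for $\Sigma_k$ if the following holds at some time $t_0$. The solution with $u=0$ approaches $\Sigma_k$ and satisfies $|k\cdot\omega(\tilde y)|=\varepsilon^{9/20}$. Moreover, uniformly in $u$,
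$$
\partial_u\tilde X=O(\varepsilon),\qquad\partial_u\tilde\phi=v+o(1),\tag{7}
$$
where $v$ is bounded, independent of $u$, and satisfies $k\cdot v=\pm1$.

**Lemma 9.** *Consider entering families with $\tilde X(t_0)\to(y_0,p_0,\theta^-)$. Suppose that $y_0\in\Sigma_k$ is simple, $p_0$ is transversal, and $\theta^->0$. Then there are constants $\psi_\varepsilon$ and times $t_1=t_0+O(\varepsilon^{9/20})$ with the following properties. At time $t_1$ the solutions lie on the other side of $\Sigma_k$, with $|k\cdot\omega(\tilde y)|\sim\varepsilon^{9/20}$, and*
$$
\tilde X-\big(y_0,\ p_0,\ \theta^-+J(\theta^-,\psi_\varepsilon\pm u)\,k\big)\to0\ \text{ in }C^1,\qquad\varepsilon\,\partial_u\tilde\phi\to0 .
$$
*The convergence is uniform on the set of $u$ where $\theta^+$ exceeds a given positive constant.*

*Proof.* **Step 1: scaling.** Let $p_*$ be the value of $\tilde p$ at $t=t_0$, $u=0$. The straight line through the corresponding $\tilde y$ with velocity $p_*$ meets $\Sigma_k$ at a point $y_*$, at a time $t_*$. Put
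$$
t=t_*+\ell s,\qquad y=y_*+\ell s\,p_*+\varepsilon Y,\qquad p=p_*+\ell\Pi,
$$
and likewise for the tilde variables. The time $t_0$ corresponds to $s=-s_\varepsilon$, with $s_\varepsilon\asymp\varepsilon^{-1/20}$. Let $t_1$ correspond to $s=s_\varepsilon$.

Since $\ddot y$ is bounded, $\Pi=O(s_\varepsilon)$ and $Y=O(s_\varepsilon^2)$. Hence $|\gamma|\asymp1/|s|$ for $|s|\ge1$. By (6), for a large fixed $s_0$,
$$
\tilde\theta'=O(|s|^{-M}),\qquad\tilde a-a=O(1/|s|),\qquad s_0\le|s|\le s_\varepsilon.\tag{8}
$$

**Step 2: bounded intervals of $s$.** Subtract $\omega(y_*)s/\ell$ from the angles. This rotation belongs to $\mathbb T_k$. In the variables $(a,\Pi,Y)$, the vector field now has uniformly bounded derivatives of orders one and two. The derivatives of its $a$-component with respect to $(\Pi,Y)$ are $O(\ell)$. The flow over a bounded interval inherits both properties, and the change of variables of Lemma 7 has them as well.

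Up to $O(\ell s_\varepsilon^2)$, the $a$-component is generated by $s\,\nu\cdot\theta$ plus the rotated function $W(y_*,\cdot)$. The harmonics of $W$ outside $\mathbb Zk$ oscillate with frequency at least a constant times $1/\ell$. One integration by parts shows that $a$ follows (4) up to $o(1)$.

**Step 3: the linearisation for $|s|\ge s_0$.** Enlarge $s_0$ if necessary. By (8), Step 2 and Lemma 4(a), $\tilde\theta$ is then bounded below along the solutions under consideration. Let $\xi=\partial_u(\tilde\theta,\tilde\phi,\tilde\Pi,\tilde Y)$.

Differentiation in $Y$ or $\Pi$ of a smooth function of $(y,p,a,\gamma)$ produces a factor $O(\ell)$. The $Y$-derivative of $\omega(y)/\ell$ is also $O(\ell)$. Therefore (6) gives
$$
\xi'=(N+\mathcal E)\,\xi,\qquad\|\mathcal E\|\le C(|s|^{-M}+\ell).
$$
The matrix $N$ is bounded. Its only non-zero blocks map the $\theta$-component to the $\phi$-, $\Pi$- and $Y$-components, and the $\Pi$-component to the $Y$-component.

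Let $\mathcal U(s)$ be the fundamental matrix of $N$, normalised at $\pm s_0$. Then $\|\mathcal U^{\pm1}\|\le Cs^2$. Moreover, $\mathcal U$ preserves the $\theta$-component and fixes all vectors with zero $\theta$- and $\Pi$-components. The vector $\hat\xi=\mathcal U^{-1}\xi$ satisfies
$$
|\hat\xi'|\le Cs^4(|s|^{-M}+\ell)\,|\hat\xi|.\tag{9}
$$
The integral of this coefficient over $s_1\le|s|\le s_\varepsilon$ is $O(s_1^{5-M}+\varepsilon^{1/4})$.

By (7), $\hat\xi(-s_\varepsilon)=(0,v,0,O(1))+o(1)$. So $\hat\xi$ is bounded on the incoming side. By Step 2 and (9), it is also bounded on the outgoing side. For fixed $s_1\ge s_0$ we obtain
$$
\xi(-s_1)=(0,v,0,O(1))+O(s_1^{7-M})+o(1).\tag{10}
$$
Also $\xi(s_\varepsilon)=O(s_\varepsilon^2)$. This proves the claims for $\tilde y$, $\tilde p$ and $\tilde\phi$.

**Step 4: the actions.** Pass to a subsequence along which $v$ converges and the rotated solutions converge, locally uniformly in $(s,u)$, to solutions of (4). Letting $s_1\to\infty$ in (8) and (10) shows that the limit solutions have incoming data $(\theta^-,\phi_0+vu)$ for some $\phi_0$.

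Define $\psi_\varepsilon$ as the incoming phase $\psi^-$ of the solution of (4) through the actual state at $s=0$, $u=0$. Then (8) gives the claimed uniform convergence of $\tilde\theta(s_\varepsilon)$.

It remains to treat the derivative. By (9),
$$
\partial_u\tilde\theta(s_\varepsilon)=L_\varepsilon(u)\,\xi(-s_1)+O(s_1^{5-M})+o(1),
$$
where $L_\varepsilon$ is the $\theta$-row of the propagator from $-s_1$ to $s_1$. Step 3 gives $\|L_\varepsilon\|\le Cs_1^2$. By Step 2, for fixed $s_1$ the matrices $L_\varepsilon$ are equicontinuous in $u$, and their $Y$-block is $O(\ell)$.

By (10), $\partial_u\tilde\theta(s_\varepsilon)$ therefore differs from an equicontinuous family by $O(s_1^{9-M})+o(1)$. Since $s_1$ is arbitrary, these derivatives are uniformly precompact along any sequence $\varepsilon\to0$. Uniform convergence of $\tilde\theta(s_\varepsilon)$ thus improves to $C^1$ convergence. ∎

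*Proof of Theorem 6.* A regular path is determined by its data $(X(0),\psi_1,\dots,\psi_K)$, where the $\psi_j$ are the phases at its marked crossings. For each $K$, the regular data form an open set. Choose a compact set $\mathcal C$ of regular data, with bounded $K$, that carries almost all of their probability. Lemmas 8 and 9 hold uniformly on a neighbourhood of $\mathcal C$.

In the tilde variables, $\mu_\varepsilon$ agrees locally, up to $o(1)$ in total variation, with the product of $\mu$ and uniform angles. Fix $\tilde X(0)$, and let $k$ belong to the first marked crossing. Choose $v\in\mathbb Z^r$ with $k\cdot v=1$, and foliate the torus of angles by the circles $\phi_0+vu$. By Lemma 8, each circle gives an entering family, on which $u$ is uniformly distributed.

Suppose we have an entering family for the $j$th crossing, with $u$ uniform. Put $\psi_j=\psi_\varepsilon\pm u$, which is also uniform. Keep those $u$ for which the data so far can be continued within the chosen neighbourhood of $\mathcal C$. By Lemmas 9 and 8, on approaching the next marked hypersurface $\Sigma_{k'}$ we have
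$$
\partial_u\tilde X=O(1),\qquad\varepsilon\,\partial_u\tilde\phi=\pm\partial_\psi J\,\mathcal T+o(1).
$$
By (R2) and (R3), the continuous function $|\partial_\psi J\;k'\cdot\mathcal T|$ is bounded below.

Cut the range of $u$ into consecutive intervals of length $2\pi\varepsilon/|\partial_\psi J\;k'\cdot\mathcal T|$, evaluated at the left endpoint. Those that cover the data from $\mathcal C$ are complete, apart from a set of measure $o(1)$. After affine rescaling to $[0,2\pi]$, each interval is an entering family for $\Sigma_{k'}$ with a uniformly distributed parameter. On it, the earlier phases vary by $O(\varepsilon)$.

By induction, the joint law of $(\tilde X(0),\psi_1,\dots,\psi_K)$ converges near $\mathcal C$ to that of the data of the limit process. The same two lemmas show that the true path is within $o(1)$ in $L^1$ of the limit path with these data. Since $\Phi\ge0$, the theorem follows by exhausting the regular data. ∎

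## 6 Ergodicity

We perturb by the polynomials
$$
\mathsf Q_D=\sum_{j=3}^D(Q_1+\dots+Q_r)^j,\qquad D\ge4 .
$$
For $\theta>0$, every harmonic $k$ with $|k|\le D$ occurs in $\mathsf Q_D$ with a non-zero coefficient. Indeed, after a shift of the angles all contributions are positive. This coefficient contains monomials of degree $D$ or $D-1$.

### 6.1 Ergodicity of the limit process

Let $\Pi_W$ be the orthogonal projection in $L^2(\mu)$ onto the functions fixed by the transition semigroup. By the ergodic theorem for stationary Markov processes,
$$
\frac1\tau\int_0^\tau f(X(t))\,dt\to(\Pi_Wf)(X(0))\quad\text{in mean square.}\tag{11}
$$

**Proposition 10.** *Let $W_0$ be polynomial. There are polynomial couplings $W_j\to W_0$ such that $\Pi_{W_j}f\to\mu(f\mid E_0)$ in $L^2(\mu)$ for every bounded measurable $f$.*

*Proof.* Let $d_0$ bound the degree of $W_0$, and let $\Sigma^0$ be the union of the $\Sigma_k$ with $|k|\le d_0$. Put $W_j=W_0+c_j\mathsf Q_j$.

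For each $k$ with $d_0<|k|\le j$, choose a compact set of transversal states over $\Sigma_k$ with $\theta>0$. For fixed $k$, let these sets exhaust all such states as $j\to\infty$, and let the total omitted flux be at most $1/j$. Choose $c_j\neq0$ so small that Lemma 4(b) applies on these sets and $W_j\to W_0$.

The functions $g_j=\Pi_{W_j}f$ are uniformly bounded, and $g_j(X(t))=g_j(X(0))$ almost surely. Let $g$ be a weak limit point. We show in three steps that $g$ is a function of $E_0$.

**Step 1: $g$ is a function of $(y,p,E_0)$.** The function $g_j$ is constant along almost every flight. Its incoming and outgoing traces on $\Sigma_k$ satisfy
$$
g_j^-(\theta)=g_j^+(\theta+Jk)
$$
for almost every state and phase. The map $\psi\mapsto J$ is $C^1$, so it sends null sets to null sets. On the chosen compact sets, Lemma 4(b) therefore gives $g_j^-(\theta)=g_j^+(\theta+Ik)$ for almost every small $I$. Hence the two traces agree there and are locally constant in the direction $k$.

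Off $\Sigma^0$, the distribution $\mathcal Ag_j$ is consequently a measure of mass $O(1/j)$. In particular, $\mathcal Ag=0$ off $\Sigma^0$.

Take a small flow box for $\mathcal A$, away from $\Sigma^0$, in which $p\cdot\nabla h_\lambda\ne0$. By the mass bound, the traces of $g_j$ on each rational level of $h_\lambda$ converge weakly to the trace of $g$. Such a level is a hypersurface $\Sigma_k$ with $k$ parallel to
$$
\mathcal Y_\lambda=\partial_{\theta_\lambda}-h_\lambda\,\partial_{\theta_r}.
$$
So $\mathcal Y_\lambda$ annihilates the trace of $g$ on a dense set of levels. Since $g$ is constant along the flow, $\mathcal Y_\lambda g=0$ in the box.

By Assumption 1(a), such boxes cover all states over almost every $(y,p)$. The fields $\mathcal Y_1,\dots,\mathcal Y_{r-1}$ span the directions in which $\theta\cdot\omega$ is constant. Hence $g=g(y,p,e)$, where $e=E_0$.

**Step 2: $g$ does not depend on $p$.** We have
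$$
\nabla(\theta\cdot\omega)=(\theta\cdot\omega)\nabla\log\omega_r+\omega_r\sum_{\lambda<r}\theta_\lambda\nabla h_\lambda .
$$
Thus the equation $\mathcal Ag=0$ is affine in $\theta_1,\dots,\theta_{r-1}$. Write $\mathcal Z_f=\nabla f\cdot\nabla_p$, with derivatives taken at fixed $e$. Off $\Sigma^0$, the distribution $g$ is annihilated by $\mathcal Z_{h_1}$ and by
$$
\mathcal A_0=p\cdot\nabla_y-\Big(\nabla V+\big(e-V-\tfrac12|p|^2\big)\nabla\log\omega_r\Big)\cdot\nabla_p .
$$
A direct calculation gives
$$
[\mathcal Z_h,\mathcal A_0]=\nabla h\cdot\nabla_y+\big(\langle\nabla h,p\rangle\nabla\log\omega_r-\nabla^2h\,p\big)\cdot\nabla_p,
$$
and then
$$
[\mathcal Z_f,[\mathcal Z_h,\mathcal A_0]]=-\omega_r\,\mathcal Z_{\omega_r^{-1}\langle\nabla f,\nabla h\rangle}.
$$
By induction, $\mathcal Z_{f_i}g=0$ for all $i$. Assumption 1(b) now gives $g=g(y,e)$.

**Step 3: $g$ does not depend on $y$.** Let $\varphi(y,p,e)$ be a test function supported in $\{\frac12|p|^2+V<e,\ e_1<e<e_2\}$. It does not jump along the process. By stationarity,
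$$
0=\mathbb E\big[g_j(X(0))\big(\varphi(X(t))-\varphi(X(0))\big)\big]=t\int g_j\,\mathcal A\varphi\,d\mu .
$$
Passing to the limit gives $p\cdot\nabla_yg=0$ in the sense of distributions, now also across $\Sigma^0$. Since $\{V<e\}$ is connected, $g=g(e)$.

Functions of $E_0$ are fixed by every $\Pi_{W_j}$, so $g=\mu(f\mid E_0)$. Finally,
$$
\|g_j\|^2=\langle g_j,f\rangle\to\langle g,f\rangle=\|g\|^2,
$$
and the convergence is strong. ∎

### 6.2 Making most paths regular

**Proposition 11.** *Let $W_1$ be polynomial and $\tau,\kappa>0$. Arbitrarily close to $W_1$ there is a polynomial $W_2$ with the following property. The two limit processes can be coupled, with the same initial point, so that with probability at least $1-\kappa$ the $W_2$-path is regular on $[0,\tau]$ and lies within $\kappa$ of the $W_1$-path in $L^1$.*

*Proof.* Let $d_1$ bound the degree of $W_1$. Let $\mathcal K$ consist of all $k$ with $|k|\le Md_1$, together with the vectors $k$ of the finitely many accessible *grid* hypersurfaces $\{h_1=j/N\}$, $j\in\mathbb Z$. Let $\Sigma_{\mathcal K}$ be the union of the corresponding $\Sigma_k$.

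**Step 1: choice of $N$.** We claim that, for almost every $W_1$-path and all large $N$, consecutive crossings of $\Sigma_{\mathcal K}$ satisfy (R3).

Almost surely, $h_1(y(t))$ is not constant on any interval. So the longest flight between crossings tends to zero in duration as $N\to\infty$. Each flight eventually has at least one endpoint on the grid. For a flight of duration $t$, equation (5) gives
$$
k'\cdot\mathcal T=-\tfrac16t^3\Big(\langle\nabla(k\cdot\omega),\nabla(k'\cdot\omega)\rangle+O(t)\,|k|\,|k'|\Big).\tag{12}
$$
On a grid hypersurface, $\nabla(k\cdot\omega)$ is a multiple of $\nabla h_1$, with a factor comparable to $|k|$. For flights with only one endpoint on the grid, (12) is therefore non-zero by Assumption 1(c). For flights with both endpoints on the grid, it is non-zero away from the critical points of $h_1$.

If $n\ge2$, the path almost surely avoids these isolated points. If $n=1$, it almost surely passes them with $p\ne0$, so nearby flights are monotone. For a monotone flight, differentiate $\int k'\cdot\omega\,|dy|/|p|$ in the direction $k$ of the actions. The energy is unchanged and the integrand vanishes at the final point. This gives
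$$
k'\cdot\mathcal T=\int(k\cdot\omega)(k'\cdot\omega)\,|p|^{-3}\,|dy| .
$$
This is non-zero, since neither factor vanishes between consecutive crossings. The claim is proved. Fix $N$ so that (R3) holds with probability greater than $1-\kappa/3$.

**Step 2: choice of a cut-off.** Let $D\ge d_1+2$ bound all $|k|$ with $k\in\mathcal K$. Let $\chi(y)$ equal $1$ near $\Sigma_{\mathcal K}$ and be supported in its closed $\varrho$-neighbourhood. Let $B_\varrho$ be the intersection of this neighbourhood with the union of the $\Sigma_k$ for which $k\notin\mathcal K$ and $|k|\le MD$.

As $\varrho\to0$, the closed sets $B_\varrho$ decrease to a set of multiple resonances, which the $W_1$-path almost surely avoids. Fix $\varrho$ so that the path avoids $B_\varrho$ with probability greater than $1-\kappa/3$.

**Step 3: the coupling.** Put $W_2=W_1+c\,\chi\,\mathsf Q_D$. Outside $B_\varrho$, its marked set is exactly $\Sigma_{\mathcal K}$. Indeed, the local degree is at most $D$ on the support of $\chi$, equals $D$ near $\Sigma_{\mathcal K}$, and is at most $d_1$ off the support.

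For $c\ne0$, the harmonic $k$ of $W_2$ is present at every point of $\Sigma_k$ with $k\in\mathcal K$. This is because $W_1$ cannot cancel monomials of degree $D-1$ or $D$. By Lemma 4(c), (R2) holds almost surely at these crossings.

Drive both processes by the same initial point and the same phases. By Lemma 4(a) and transversality, as $c\to0$ the crossing times and states of the $W_2$-path converge almost surely to those of the $W_1$-path. Avoidance of $B_\varrho$, (R1) and (R3) are open conditions. So every sufficiently small $c\neq0$ will do. ∎

### 6.3 Proofs of the main results

*Proof of Theorem 1.* Approximate a given coupling by a polynomial $W_0$. Let $\lambda_X$ be the uniform measure on the torus of angles over $X$. Define
$$
\Phi(X)=\mathrm{dist}\Big(\frac1\tau\int_0^\tau\lambda_{X(t)}\,dt,\ m_{E_0(X(0))}\Big)\in[0,2].
$$
By the Arzelà–Ascoli theorem, $\mathrm{dist}$ is determined to any prescribed accuracy by finitely many test functions. Proposition 10 and (11) therefore give $W_1$ close to $W_0$, and a time $\tau$, with $\mathbb E\,\Phi(X)<\kappa$.

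Proposition 11 gives $W_2$ close to $W_1$ for which $\mathbb E\,\Phi(X)<2\kappa$ and irregular paths have probability less than $\kappa$. Theorem 6, applied to $2-\Phi$, yields
$$
\limsup_{\varepsilon\to0}\mathbb E\,\Phi(X_\varepsilon)\le4\kappa .
$$

It remains to restore the angles. Let $f$ be a test function. The difference between $f$ and its angular mean can be approximated in $L^1$ by finite sums of terms $f_m(X)e^{im\cdot\phi}$. Here each $f_m$ is smooth and compactly supported in $\{\theta>0,\ m\cdot\omega\ne0\}$. Along solutions,
$$
f_me^{im\cdot\phi}=\varepsilon\frac{d}{dt}\Big(\frac{f_me^{im\cdot\phi}}{i\,m\cdot\omega}\Big)+O(\ell).
$$
So the time averages of these terms tend to zero. The approximation error is controlled by the invariance of $\mu_\varepsilon$.

Hence $\limsup_{\varepsilon\to0}\mathcal D(\varepsilon,W_2,\tau)\le4\kappa$. By (2), the theorem holds with $\tau_0=\tau/\kappa$ and $6\kappa$ in place of $\kappa$. ∎

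*Proof of Theorem 2.* For finite $\tau$, the defect is continuous in $(\varepsilon,W)$. This follows from continuous dependence of solutions, since energy levels are null sets.

Let $\mathcal G_j$ be the set of $W$ for which there are $\varepsilon_j<1/j$ and $\tau<\infty$ such that $\mathcal D(\varepsilon,W,\tau)<1/j$ for all $\varepsilon\in[\varepsilon_j^{\,j},\varepsilon_j]$. This set is open, and it is dense by Theorem 1. By (2), every $W\in\bigcap_j\mathcal G_j$ has the stated property. ∎

*Proof of Corollary 3.* Part (i) follows from Theorem 1 by a diagonal argument.

For (ii), start the proof of Theorem 1 from $W_0=0$. This gives couplings $W_j$ with a common compact support in $\{|q|\le C\}$, where $C$ may be chosen large. They vanish to third order at $q=0$ and satisfy $\|W_j\|_{C^3}\le2^{-j}$. It also gives times $\tau_j$ such that $\mathcal D(\varepsilon,W_j,\tau_j)<1/j$ for all sufficiently small $\varepsilon$.

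We choose $\varepsilon_j$ and $\rho_j$ inductively, with $C\varepsilon_j\le\rho_{j-1}\varepsilon_{j-1}$ and $\mathcal D(\varepsilon_j,W_j,\tau_j)<1/j$. Since $r\ge2$, almost every orbit misses $\{q=0\}$. So there is $\rho_j\in(0,1)$ such that this inequality survives any $C^2$ modification of $W_j$ inside $\{|q|\le2\rho_j\}$ that is bounded by $1$.

Multiply $W_j$ by a cut-off at scale $\rho_j$, obtaining $\tilde W_j$ that vanishes for $|q|\le\rho_j$. The third-order vanishing keeps $\|\tilde W_j\|_{C^3}=O(2^{-j})$. Put
$$
U=\tfrac12\langle H(y)z,z\rangle+\sum_j\varepsilon_j^{5/2}\,\tilde W_j(y,z/\varepsilon_j).
$$
The terms have disjoint supports, and their $C^{2,1/2}$ norms are $O(2^{-j})$.

For $\varepsilon=\varepsilon_j$, the energy shell lies in $\{|z|\le C\varepsilon_j\}$, where the earlier terms vanish. The later terms modify the coupling only in $\{|q|\le\rho_j\}$. By (2), the infinite-time defect is less than $1/j$. ∎

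## 7 Thermodynamic interpretation

For the fast subsystem, the ensemble averages used in [13] give the temperature, entropy and force
$$
T=\frac{E^\perp}r,\qquad S=\sum_{\lambda=1}^r\log\frac{E^\perp}{\omega_\lambda(y)},\qquad F=T\sum_{\lambda=1}^r\nabla\log\omega_\lambda(y).
$$
In the homogenised system (3), the force is $\nabla(\theta\cdot\omega)$. It remembers the initial actions and in general differs from $F$. A generic coupling erases this memory. An overbar denotes the infinite-time average.

**Corollary 12.** *Let $W$ and the values of $\varepsilon$ be as in Theorem 2, and let $\varphi(y,\dot y)$ be continuous. Then the following quantities tend to zero in $\mu_\varepsilon$-probability:*
$$
\overline{\varphi\,\dot z_\lambda^2}-\overline{\varphi\,T},\qquad\overline{\varphi\,\nabla_yE^\perp}-\overline{\varphi\,F},\qquad\overline\varphi-\frac{\int\varphi\,e^ST^{-1}\,dy\,d\eta}{\int e^ST^{-1}\,dy\,d\eta}.
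$$
*In the integrals, $E^\perp=E_\varepsilon-\frac12|\eta|^2-V(y)$, and the domain is the set where this is positive.*

*Proof.* By Theorem 2, it suffices to verify these identities for $m_e$. Given $(y,\eta)$, the measure $m_e$ is the microcanonical measure of $r$ harmonic oscillators with energy $E^\perp$. Under it, $\zeta\otimes\zeta$ has mean $T\,\mathrm{Id}$ and $q\otimes q$ has mean $TH^{-1}$.

Hence $\partial_{y_j}E^\perp$ has mean $\frac12T\,\mathrm{tr}(H^{-1}\partial_jH)=F^j$. The marginal density of $(y,\eta)$ is proportional to $(E^\perp)^{r-1}/\prod_\lambda\omega_\lambda$, and so to $e^S/T$. ∎

Thus the fast modes satisfy equipartition, their mean force is the thermodynamic force, and the fluctuations of the slow variables are governed by the entropy.

## 8 Conclusion

We have shown that a generic coupling of size $\varepsilon^{1/2}$ makes a fast–slow system with harmonic fast modes asymptotically ergodic on its whole energy surface. This holds for any number of slow degrees of freedom and at least two fast ones. No noise, heat bath or chaotic subsystem is assumed.

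The results have definite limits. They concern most initial data in the sense of measure, and they do not assert exact ergodicity at any fixed $\varepsilon$. They give no rate of convergence. For a generic coupling, the defect is shown to vanish along increasingly long ranges of $\varepsilon$, and we do not know whether it vanishes along all $\varepsilon\to0$. The fixed potential of Corollary 3 has finite regularity. For a smooth fixed potential the anharmonic coupling has size $\varepsilon$, and the actions change on longer timescales that our argument does not reach.
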